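\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\fr}{k\langle x,y\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\sect}[1]{\medskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\hd}[1]{\par\medskip{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf\Large Can a tame algebra be a limit of\\ strictly wild algebras?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It cannot. Han's Wild-Rank Conjecture is proved for all strictly wild
algebras, with a bound independent of the ground field. This follows from a
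top-socle criterion, which uses neither coverings nor a classification.
Han's theorem that the Wild-Rank Conjecture implies the Tame-Open Conjecture
is improved to an equivalence over uncountable fields, and every wild algebra
is shown to be controlled wild. For arbitrary wild algebras the two
conjectures remain open.
\end{abstract}

\medskip

2020 Mathematics Subject Classification: 16G60, 16G10, 03C20

\bigskip

The ground field $k$ is algebraically closed, of any characteristic.
Algebras are associative and unital, and apart from $\fr$ they are
finite-dimensional. Modules are finite-dimensional left modules. We write
$J$ for the radical of an algebra $A$ and $[M,N]$ for $\dim\Hom_A(M,N)$.
The direct summands and the quotients of the modules $X^n$ form the classes
$\add X$ and $\Fac X$. The maps $M\to N$ that factor through $\add X$ form
the space $\Hom_A(M,N)_X$. Almost split maps and the Harada--Sai lemma are
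used as in [1].

\sect{1. Two conjectures}

An algebra $A$ is {\it wild} if some $A$-$\fr$-bimodule, free of finite rank
on the right, has a tensor functor $\Phi:\md\fr\to\md A$ that preserves
indecomposability and keeps non-isomorphic modules non-isomorphic. It is
{\it strictly wild} if $\Phi$ can be chosen full. The least rank of such a
bimodule, full or not, is Han's {\it rank} $r_A$ [10]. If $A$ is not wild we
put $r_A=\infty$. By Drozd's theorem [6, 4] this happens exactly when $A$ is
tame, finite type included.

Let ${\cal A}_d$ be the variety of algebra structures on $k^d$ and
${\cal W}_d$ the set of its wild points. Gabriel [7] proved that finite type
is an open condition. The corresponding question for tame type is due to
Geiss, and it led Han [10] to two conjectures.

\hd{Tame-Open Conjecture.} {\it Each ${\cal W}_d$ is closed in ${\cal A}_d$.}

\hd{Wild-Rank Conjecture.} {\it The rank is bounded on each ${\cal W}_d$.}

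\medskip

Han showed that the second implies the first [10; Theorem 1]. He also bounded
the rank of the basic algebras that have a wild concealed Galois covering
with torsion-free group [10; Theorem 3]. Kasjan translated the first
conjecture into finite axiomatizability [12] and treated strongly simply
connected algebras [13]. Recently Chen, Chen, Wen and Xia [3] proved that a
wild algebra has infinitely many nonhomogeneous indecomposables in some
dimension at most $r_A^2$, and that tame algebras have representation
dimension at most three. Two of their ideas are used below.

We prove the converse of Han's implication over uncountable fields
(Theorem 2). We then prove both conjectures unconditionally for a class
that contains all strictly wild algebras: on this class the rank is bounded
in terms of $d$, and its closure contains no tame algebra (Theorems 3 and 4).
We do not prove the conjectures for all wild algebras.

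We count parameters as follows. By Rosenlicht's theorem and noetherian
induction, the variety $\md(A,n)$ of $n$-dimensional modules is a finite
disjoint union of $GL_n(k)$-stable locally closed sets with geometric
quotients. Let ${\cal M}_n$ be the disjoint union of these quotients. Its
points are the isomorphism classes, and
$$p_A(n):=\dim{\cal M}_n$$
is the usual number of parameters. A {\it $p$-parameter family} is a
$p$-dimensional constructible subset of some ${\cal M}_n$. All maps into
${\cal M}_n$ used below have constructible graphs by Chevalley's theorem, so
the theorem on fibre dimensions applies to them. For fixed $d,n,p$, the
condition $p_A(n)\ge p$ is given by one first-order formula in the structure
constants, valid over all algebraically closed fields. In particular it
defines a constructible subset of ${\cal A}_d$.

\hd{Lemma 1.} ([8], [5]; see [10; Lemmas 1 and 2]) {\it For $n\ge1$ the set
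$\{A\in{\cal A}_d\mid p_A(n)>n\}$ is closed, and the union of these sets is
${\cal W}_d$.}

\medskip

Pairs of $t\times t$ matrices form a space of dimension $2t^2$, and their
conjugacy classes have dimension less than $t^2$. Hence, as in [10], a wild
algebra satisfies
\begin{equation}\label{quad}
p_A(r_At)>t^2\qquad\mbox{for all }t\ge1.
\end{equation}

\sect{2. Rank and parameters}

In this section we go in the opposite direction and bound the rank by means
of $p_A$. The submodule generated by the radical endomorphisms, and
deformations over an algebra with radical square zero, are used in [3; \S2]
to bound spaces of self-extensions. Here they serve to construct a wild
functor.

\hd{Lemma 2.} {\it Suppose $p_A(n)\ge2n$ for some $n\ge1$. Then there are
$m\le n$, a module $W$ with $\dim W<m$, and a family of $m$-dimensional
indecomposables with at least three parameters, such that every
noninvertible endomorphism of every member factors through $W$.}

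\hd{Proof.} Take the least $m\ge1$ with $p_A(m)>2m-2$. There are only
finitely many simple modules, so $2\le m\le n$. The decomposable classes in
${\cal M}_m$ form a set of dimension at most $2m-4$. Thus the indecomposable
classes form a set of dimension at least $2m-1$.

For $M$ indecomposable let $W(M)$ be the sum of the images of the elements of
$\rad\End_A(M)$. This ideal is nilpotent, so $W(M)\ne M$. Therefore
$M\mapsto W(M)$ takes values in
${\cal M}_0\sqcup\dots\sqcup{\cal M}_{m-1}$, which has dimension at most
$2m-4$. Some fibre has dimension at least three, and it is the required
family. \eop

Put $C=k[t_1,t_2,t_3]/(t_1,t_2,t_3)^2$ and let $\mathfrak m$ be its radical.

\hd{Lemma 3.} {\it In the situation of Lemma 2 there is an $A$-$C$-bimodule,
free of rank $m$ over $C$, whose tensor functor $F$ has the following
properties for all $C$-modules $Y,Y'$.

(1) $FY$ and $W$ have no common indecomposable direct summand.

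(2) $\Hom_A(FY,FY')=F\Hom_C(Y,Y')+\Hom_A(FY,FY')_W$.

(3) If $\varphi\in\Hom_C(Y,Y')$ and $F\varphi$ factors through $\add W$, then
$\varphi(\mathfrak mY)=0$.}

\hd{Proof.} The bimodule: For each indecomposable summand $W'$ of $W$ take a
minimal left almost split map $W'\to E'$, with cokernel $E''$. The
multiplicity of $W'$ as a summand of any module $T$ is
\begin{equation}\label{mult}
[W',T]-[E',T]+[E'',T].
\end{equation}
Let ${\cal L}$ be the finite list consisting of $W$ and all the $W',E',E''$.
In the preimage of our family in $\md(A,m)$ choose an irreducible locally
closed reduced subvariety $Z$ with the following properties: the orbits of
its points $M$ all have the same dimension $s$, the numbers $[M,W]$ and
$[L,M]$ for $L\in{\cal L}$ are constant on $Z$, and $\dim Z\ge s+3$.

Fix $M\in Z$ and put $E=\End_k(M)$. Tangent vectors to $Z$ at $M$ are
derivations $A\to E$. The inner derivations form a space of dimension
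$m^2-[M,M]=s$. So there are tangent vectors $\delta_1,\delta_2,\delta_3$ that
are linearly independent modulo inner derivations. They define a homomorphism
${\cal O}_{Z,M}\to C$ and a representation
$$\rho:A\to E\otimes C,\qquad \rho(a)=a_M\otimes1+\sum_i\delta_i(a)\otimes t_i,$$
where $a_M$ is the action of $a$ on $M$. Let $FY$ be $M\otimes_kY$ with the
action $\rho$.

(1) The spaces $\Hom_A(L,M)$ and $\Hom_A(M,W)$ are defined by linear systems
of constant rank on $Z$. As $Z$ is reduced, the matrices of these systems are
equivalent over ${\cal O}_{Z,M}$, and hence over $C$, to matrices
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Thus the
solutions over $C$ form a free module, and the solutions with values in any
$C$-module are obtained from it by tensoring. In particular
$[L,FY]=[L,M]\dim Y$ for $L\in{\cal L}$. Since $M$ is indecomposable and
$\dim W<m$, no $W'$ is a summand of $M$. By formula (\ref{mult}) none is a
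summand of $FY$.

(2) Let $B=C\otimes C$, a commutative local algebra. We mark by $'$ and $''$
the extension of scalars along the first and the second embedding $C\to B$.
For a $B$-module $H$ put
\begin{align*}
S(H)&=\{f\in E\otimes H\mid \rho'(a)f=f\rho''(a)\mbox{ for all }a\in A\},\\
H^0&=\{\varphi\in H\mid (t_i'-t_i'')\varphi=0\mbox{ for }i=1,2,3\}.
\end{align*}
For $H=\Hom_k(Y,Y')$, with $t_i'\varphi=t_i\varphi$ and
$t_i''\varphi=\varphi t_i$, these spaces are $\Hom_A(FY,FY')$ and
$\Hom_C(Y,Y')$.

Let $I\subseteq S(B)$ be the submodule generated by the products
$\beta'\gamma''$, where $\beta:W\otimes C\to FC$ and $\gamma:FC\to W\otimes C$
are bimodule maps. For $\varphi\in\Hom_k(Y,Y')$, the element
$(\beta'\gamma'')\varphi$ is the composite
$$FY\stackrel{\gamma}{\longrightarrow}W\otimes Y
\stackrel{1\otimes\varphi}{\longrightarrow}W\otimes Y'
\stackrel{\beta}{\longrightarrow}FY'.$$
Apply the description of solutions in (1) to $Y'$ and to the dual of $Y$. It
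shows that these composites span $\Hom_A(FY,FY')_W$. So this space is
$I\cdot\Hom_k(Y,Y')$.

The same description shows that all maps $M\to W$ and $W\to M$ lift to
bimodule maps. Hence a basis of $\rad\End_A(M)$ lifts to elements $h_j\in I$.
Choose a complement $V$ of $\End_A(M)$ in $E$. By Nakayama's lemma the
identity, the $h_j$ and a basis of $V$ form a $B$-basis of $E\otimes B$. So,
for any $B$-module $H$, an element $f\in S(H)$ has a unique expansion
$$f=1\otimes\varphi+\sum_jh_j\varphi_j+v,\qquad
\varphi,\varphi_j\in H,\quad v\in V\otimes H.$$
As $h_j\varphi_j\in S(H)$, the equation for $f$ becomes
$$\rho'(a)v-v\rho''(a)+\sum_i\delta_i(a)\otimes c_i=0\quad(a\in A),
\qquad c_i=(t_i'-t_i'')\varphi.$$
Regard the left side as a function of $(v,c_1,c_2,c_3)$. It comes, by
tensoring with $H$, from a $B$-linear map
$(V\oplus k^3)\otimes B\to\Hom_k(A,E)\otimes B$. Modulo $\rad B$ this map is
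injective, by the choice of $V$ and the $\delta_i$. So it is split injective,
and we get $v=0$ and $c_i=0$. Thus
\begin{equation}\label{dec}
S(H)=(1\otimes H^0)\oplus\bigoplus_jh_jH,
\end{equation}
which proves (2).

(3) If $u,w\in\mathfrak m$ and $t\otimes w=u\otimes t$ for all
$t\in\mathfrak m$, then $u=w=0$. It follows that
$B^0=\mathfrak m\otimes\mathfrak m$. Let $H=\Hom_k(Y,Y')$. Formula
(\ref{dec}) for $B$ gives
$IH\subseteq(1\otimes B^0H)\oplus\bigoplus_jh_jH$. Hence
$1\otimes\varphi\in IH$ forces $\varphi\in\mathfrak mH\mathfrak m$, and such a
map vanishes on $\mathfrak mY$. \eop

We call $A$ {\it controlled wild by} a module $X$ (cf. [9]) if the functor
$\Phi$ in the definition of wildness can be chosen so that, for all $U,U'$,
$$\Hom_A(\Phi U,\Phi U')=\Phi\Hom(U,U')\oplus\Hom_A(\Phi U,\Phi U')_X$$
and the second summand lies in the radical of $\md A$. The case $X=0$ is
strict wildness.

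\hd{Theorem 1.} {\it If $p_A(n)\ge2n$ for some $n\ge1$, then $A$ is wild and
$r_A\le2n$. Moreover, $A$ is controlled wild by a module of dimension less
than $2n$.}

\hd{Proof.} A faithful exact functor reflects invertibility of maps. If it is
also full modulo the radical, it therefore keeps non-isomorphic modules
non-isomorphic. It also preserves indecomposability, since a nonzero quotient
of a local ring is local. By Lemma 3 (1) and (2), all this applies to $F$.

For a $\fr$-module $U$ let $GU$ be the $C$-module $U\oplus U$ on which
$t_1,t_2,t_3$ send the first copy to the second by $1,x,y$. The second copy
is both the radical and the socle, so $GU$ has no simple summand. A map
$GU\to GU'$ is the sum of some $G\psi$ and a map through a semisimple module.

Put $\Phi=FG$ and $X=W\oplus Fk$. The bimodule of $\Phi$ has rank $2m\le2n$,
and $\dim X<2n$. By Lemma 3 (2), every map $\Phi U\to\Phi U'$ is the sum of
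some $\Phi\psi$ and a map through $\add X$. The latter map is radical,
because $\Phi U$ and $X$ have no common indecomposable summand. So the first
paragraph applies to $\Phi$, and $r_A\le2n$.

It remains to see that the sum is direct. Let $\Phi\psi$ factor through
$\add X$. By Lemma 3 (2) there is a map $\chi$ through a semisimple
$C$-module such that $F(G\psi-\chi)$ factors through $\add W$. By Lemma 3 (3),
$G\psi$ vanishes on the second copy of $U$. Thus $\psi=0$. \eop

\hd{Corollary.} {\it Every wild algebra $A$ is controlled wild by a module of
dimension less than $4r_A^2$.}

\hd{Proof.} Inequality (\ref{quad}) with $t=2r_A$ gives $p_A(n)>2n$ for
$n=2r_A^2$. \eop

{\bf Remark 1.} That wild algebras are controlled wild is a conjecture of
Ringel (cf. [9]). Drozd announced a proof in 2007; we know of no published
one.

\hd{Theorem 2.} {\it Let ${\cal S}\subseteq{\cal W}_d$. If the rank is bounded
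on ${\cal S}$, then the closure of ${\cal S}$ lies in ${\cal W}_d$. If $k$ is
uncountable, the converse holds. In particular, over an uncountable field the
Wild-Rank Conjecture and the Tame-Open Conjecture are equivalent.}

\hd{Proof.} The first assertion is Han's argument. If $r_A\le r$ on
${\cal S}$, then inequality (\ref{quad}) with $t=r_A$ puts ${\cal S}$ into the
union of the closed sets of Lemma 1 with $n\le r^2$.

Conversely, let the closure lie in ${\cal W}_d$. As in the Corollary, it is
covered by the constructible sets $\{A\mid p_A(n)\ge2n\}$, $n\ge1$. Over an
uncountable field an irreducible variety is not a countable union of proper
closed subsets. By noetherian induction, finitely many of these sets suffice.
Now apply Theorem 1. \eop

\sect{3. Radicals of modules}

Over a tame algebra the radicals of modules are built from finitely many
indecomposables. This result is due to Chen, Chen, Wen and Xia [3; \S5], as
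is the idea of looking at the last radical layer. We include a proof for
completeness.

\hd{Lemma 4.} {\it If $p_A(n)<2n$ for all $n\ge1$, then $\Fac J$ contains only
finitely many indecomposables up to isomorphism.}

\hd{Proof.} We prove this for ${\cal F}_l=\Fac(J/J^{l+1})$ by induction on
$l$, starting from ${\cal F}_0=0$. Let $l\ge1$ and let $X_1,\dots,X_s$ be the
indecomposables of ${\cal F}_{l-1}$. Take an indecomposable
$N\in{\cal F}_l$, and note that $J^lN=0$. For a primitive idempotent $e$ let
$H_e$ be the image of the restriction map
$\Hom_A(Je,N)\to\Hom_A(J^le,N)$.

The space $H_e$ has dimension at most four: Suppose not. Choose
$\varphi_j\in\Hom_A(Je,N)$ whose restrictions $\bar\varphi_j$ form a basis
adapted to a composition series of $H_e$ over the local algebra $\End_A(N)$.
For $u$-dimensional subspaces $V_1,\dots,V_5$ of $k^{2u}$ put
$$V=\bigoplus_{j=1}^5\varphi_j\otimes V_j\subseteq\Hom_A(Je,N^{2u}).$$
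Let $M_V$ be the pushout of $Je\otimes V\subseteq Ae\otimes V$ along the
evaluation map $Je\otimes V\to N^{2u}$. It contains $N^{2u}$, with quotient
$(Ae/Je)^{5u}$. An element of $eM_V$ has the form $z+e\otimes v$ with
$z\in eN^{2u}$ and $v\in V$, and any $a\in J^le$ sends it to $v(a)$. It
follows that $N^{2u}$ is the largest submodule of $M_V$ killed by $J^l$. It
also follows that the maps $J^le\to N^{2u}$ given by elements of $eM_V$ form
the subspace $\bigoplus_j\bar\varphi_j\otimes V_j$ of $H_e\otimes k^{2u}$.

So an isomorphism $M_V\to M_{V'}$ restricts to an automorphism of $N^{2u}$
that matches these two subspaces. This automorphism preserves the filtration
of $H_e\otimes k^{2u}$ given by the composition series, and it acts on every
factor by the same matrix $g\in GL_{2u}(k)$. Hence $gV_j=V'_j$ for all $j$.
Thus the $M_V$ depend on at least $5u^2-4u^2=u^2$ parameters. Their dimension
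is linear in $u$, and this contradicts the hypothesis.

The dimension of $N$ is bounded: Put $d=\dim A$. The module $N$ is the sum of
the images of maps $Je\to N$, where $e$ runs through a complete set of
primitive orthogonal idempotents. By the previous step $N=N'+N''$ for
submodules with $\dim N'\le4d$ and $N''\in{\cal F}_{l-1}$. Write
$N''=\bigoplus X_i\otimes U_i$. Then $N'\cap N''$ lies in
$\bigoplus X_i\otimes U'_i$ for subspaces $U_i'\subseteq U_i$ of dimension at
most $4d\dim X_i$. If $U_i''$ is a complement of $U_i'$, then
$$N=\Big(N'+\bigoplus X_i\otimes U_i'\Big)\oplus\bigoplus X_i\otimes U_i''.$$
As $N$ is indecomposable, $\dim N\le b:=4d(1+\sum(\dim X_i)^2)$.

Finiteness: Restrict the minimal right almost split map $E\to N$ to the
largest submodule $E'$ of $E$ that lies in ${\cal F}_l$. Call the
indecomposable summands of $E'$ the predecessors of $N$. Every
non-isomorphism from an indecomposable of ${\cal F}_l$ to $N$ factors through
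$E'$. Now any indecomposable $L\in{\cal F}_l$ maps onto a simple module of
${\cal F}_l$. Factor this map repeatedly through predecessors. By the
Harada--Sai lemma, a composite of $2^b-1$ non-isomorphisms between
indecomposables of dimension at most $b$ is zero. So $L$ is reached from a
simple module in fewer than $2^b$ steps, which leaves finitely many
possibilities. \eop

The conclusion of Lemma 4 can be verified by a finite test.

\hd{Lemma 5.} {\it Let $X$ be a module of dimension $c$ with $J\in\add X$.
Suppose that $X^c/S\in\add X$ for every simple submodule $S$ of $X^c$. Then
$JM\in\add X$ for every module $M$.}

\hd{Proof.} A simple submodule $S$ of $X\otimes k^n$ is cyclic, so it lies in
$X\otimes U$ with $\dim U\le c$. Hence $X^n/S\in\add X$ for all $n$. The same
then holds for summands of $X^n$. By induction on length, $\add X$ is closed
under quotients. Finally, $JM\in\Fac J$. \eop

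\sect{4. Top-socle criterion}

For a module $M$ let $\varepsilon(M)$ be the dimension of the image of
$$\End_A(M)\longrightarrow\End_A(M/JM)\times\End_A(\soc M).$$
The {\it type} of $M$ is the pair of isomorphism classes
$(M/\soc JM,\ JM)$. We show that the modules of one type are parametrized by
an open subset of a vector space. The construction is a variant of the
Grassmannians of Bongartz and Huisgen-Zimmermann [2], and the dimension count
is the usual argument of Tits.

Let $Q$ be a module, with projective cover $P\to Q$ and kernel $\Omega$. Put
$$\wt Q=P/J\Omega,\qquad \Sigma Q=\Omega/J\Omega.$$
Then $\Sigma Q$ is a semisimple submodule of $J\wt Q$, and
$\wt Q/\Sigma Q=Q$. Both constructions commute with direct sums. For a second
module $N$ let ${\cal U}(Q,N)$ be the open set of surjections in
$\Hom_A(J\wt Q,N)$. Call the pair $(Q,N)$ {\it admissible} if
$${\cal U}(Q,N)\ne\emptyset\qquad\mbox{and}\qquad\dim JQ=\dim N-\dim\soc N.$$
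Define
$$q(Q,N)=[\wt Q,\wt Q]+[N,N]-[J\wt Q,N]-[\wt Q,\Sigma Q]+[\wt Q,\soc N]-[Q,N].$$

\hd{Lemma 6.} {\it The type of any module is admissible. Let $(Q,N)$ be
admissible, and put $M_\varphi=\wt Q/\ker\varphi$ for
$\varphi\in{\cal U}={\cal U}(Q,N)$. Then

(1) The assignment $\varphi\mapsto M_\varphi$ induces a bijection from the
orbits of $\Aut\wt Q\times\Aut N$ on ${\cal U}$ to the isomorphism classes of
modules of type $(Q,N)$.

(2) The codimension $c(\varphi)$ of the orbit of $\varphi$ in ${\cal U}$
satisfies
$$-q(Q,N)\le c(\varphi)\le\varepsilon(M_\varphi)-q(Q,N).$$}

\hd{Proof.} Let $M$ have type $(Q,N)$. Then $JQ\cong N/\soc N$. The cover
$P\to Q$ lifts to a surjection $P\to M$, and $\Omega$ is the preimage of
$\soc JM$. So the kernel of $P\to M$ lies between $J\Omega$ and
$\Omega\subseteq JP$. Thus $(Q,N)$ is admissible and $M\cong M_\varphi$ for
some $\varphi$.

(1) For $\varphi\in{\cal U}$ we have $JM_\varphi\cong N$ and
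$\Sigma Q\subseteq\varphi^{-1}(\soc N)$. The dimension condition makes this
inclusion an equality. Hence $\ker\varphi\subseteq\Sigma Q$ and
$\Sigma Q/\ker\varphi=\soc JM_\varphi$. So $M_\varphi$ has type $(Q,N)$.

A map $M_\varphi\to M_\psi$ sends $\soc JM_\varphi$ into $\soc JM_\psi$. Any
lift to $P$ therefore preserves $\Omega$ and $J\Omega$. It induces an
endomorphism of $\wt Q$ that sends $\ker\varphi$ into $\ker\psi$. If the given
map is invertible, so is this endomorphism, because both kernels lie in
$J\wt Q$. Thus $M_\varphi\cong M_\psi$ exactly when an automorphism of $\wt Q$
carries $\ker\varphi$ onto $\ker\psi$. This means that $\varphi$ and $\psi$
lie in one orbit.

(2) The stabilizer of $\varphi$ is isomorphic to the unit group of the algebra
of those endomorphisms of $\wt Q$ that preserve $\ker\varphi$. By the proof of
(1), this algebra maps onto $\End_A(M_\varphi)$ with kernel
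$\Hom_A(\wt Q,\ker\varphi)$. As $\Sigma Q\cong\ker\varphi\oplus\soc N$, the
stabilizer has dimension
$[M_\varphi,M_\varphi]+[\wt Q,\Sigma Q]-[\wt Q,\soc N]$. Therefore
$$c(\varphi)=[M_\varphi,M_\varphi]-[Q,N]-q(Q,N).$$
Now $\Hom_A(Q,N)$ is the space of endomorphisms of $M_\varphi$ that kill
$\soc JM_\varphi$ and have image in $JM_\varphi$. It contains every
endomorphism that induces zero on the top and on the socle. So
$0\le[M_\varphi,M_\varphi]-[Q,N]\le\varepsilon(M_\varphi)$. \eop

\hd{Lemma 7.} {\it (1) If $p_A(n)<2n$ for all $n\ge1$, then $q(Q,N)\ge0$ for
every admissible pair.

(2) If all members $M$ of a $p$-parameter family have type $(Q,N)$ and satisfy
$\varepsilon(M)<p$, then $q(Q,N)<0$.}

\hd{Proof.} (1) Suppose $q(Q,N)<0$. The pair $(Q^u,N^u)$ is admissible, and
$q(Q^u,N^u)\le-u^2$. By Lemma 6 the modules of this type depend on at least
$u^2$ parameters. Their dimension is $u(\dim Q+\dim\soc N)$, which is
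impossible for large $u$.

(2) By Lemma 6, each orbit in ${\cal U}$ that lies over the family has
dimension at least $\dim{\cal U}-(p-1)+q(Q,N)$. The union of these orbits
then has dimension at least $\dim{\cal U}+1+q(Q,N)$. Hence $q(Q,N)\le-1$. \eop

\hd{Theorem 3.} (top-socle criterion) {\it There is a function
$f:\mathbb N\to\mathbb N$, independent of $k$, with the following property. A
$d$-dimensional algebra $A$ is wild with $r_A\le f(d)$ whenever one of these
conditions holds.

(a) Infinitely many non-isomorphic indecomposables occur as direct summands of
the modules $JM$ and $M/\soc M$, for $M\in\md A$.

(b) For some $p$ there is a $p$-parameter family whose members $M$ all satisfy
$\varepsilon(M)<p$.}

\medskip

No bound is assumed on the dimension of the modules in (b). The proof uses
ultraproducts, as in [11] and [12].

\hd{Proof.} Suppose that no value $f(d)$ works for some $d$. Then there are
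algebraically closed fields $k_i$ and $d$-dimensional $k_i$-algebras $A_i$,
$i\ge1$, each satisfying (a) or (b), with $i<r_{A_i}\le\infty$. Fix a
nonprincipal ultrafilter, to which ``almost all'' will refer. Let $K$ and $A$
be the ultraproducts of the $k_i$ and of the $A_i$. Then $K$ is algebraically
closed and $A$ is a $d$-dimensional $K$-algebra. By Theorem 1 we have
$p_{A_i}(n)<2n$ for $i\ge2n$. By \L o\'s's theorem,
\begin{equation}\label{lin}
p_A(n)<2n\qquad\mbox{for all }n\ge1.
\end{equation}

A finite list of modules: Apply Lemma 4 to $A$ and to $A^{op}$, which has the
same numbers of parameters. Let $X_1,\dots,X_s$ be the indecomposable
$A$-modules that are simple, or lie in $\Fac J$, or are dual to an
indecomposable right module in $\Fac(J_A)$. Fix matrices for the modules
\begin{equation}\label{list}
X_a,\quad JX_a,\quad \soc X_a,\quad \wt X_a,\quad J\wt X_a,\quad \Sigma X_a
\qquad(1\le a\le s)
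\end{equation}
and for the projective covers and maps that define them. Fix also a basis of
each space $\Hom_A(J\wt X_b,X_a)$, written as matrices. Let $z$ be the finite
tuple of all these matrix entries together with the structure constants of
$A$. Represent $z$ by tuples $z_i$ over $k_i$.

Choice of an index: For almost all $i$ the following statements hold.

(i) The tuple $z_i$ defines indecomposable $A_i$-modules $X_{a,i}$, which
include all the simple ones. It also defines the modules derived from them as
in (\ref{list}), and bases of the spaces
$\Hom_{A_i}(J\wt X_{b,i},X_{a,i})$. All Hom spaces between these modules have
the same dimensions as over $A$.

(ii) For every $A_i$-module $M$, both $JM$ and $M/\soc M$ are direct sums of
copies of the $X_{a,i}$.

(iii) Every polynomial over $\mathbb Z$ that vanishes at $z$ vanishes at
$z_i$.

Indeed, (i) involves only modules of bounded dimension, so it is a first-order
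statement. So is the hypothesis of Lemma 5, since a module of dimension at
most $n$ lies in $\add X$ exactly when it is a summand of $X^n$. That
hypothesis holds for additive generators of $\Fac J$ over $A$ and over
$A^{op}$. As $M/\soc M$ is dual to the radical of the dual of $M$, Lemma 5
gives (ii). Statement (iii) holds because the polynomials vanishing at $z$
form a finitely generated ideal. From now on fix one such $i$.

A negative value over $A_i$: By (ii), $A_i$ does not satisfy (a), so it
satisfies (b). Any $A_i$-module can be written as $M=M'\oplus S$ with $S$
semisimple and $\soc M'\subseteq JM'$. Then
$M/\soc JM\cong M'/\soc M'\oplus S$. So both entries of the type of $M$ are
sums of copies of the $X_{a,i}$. In particular only finitely many types occur
in each dimension, and we may assume that the family in (b) has a single type
$$(Q_i,N_i)=\Big(\bigoplus_bX_{b,i}^{v_b},\ \bigoplus_aX_{a,i}^{w_a}\Big).$$
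This pair is admissible, and $q(Q_i,N_i)<0$ by Lemma 7 (2).

Transfer to $A$: With the same multiplicities put $Q=\bigoplus X_b^{v_b}$ and
$N=\bigoplus X_a^{w_a}$. By (i) and additivity, $q(Q,N)=q(Q_i,N_i)<0$ and
$\dim JQ=\dim N-\dim\soc N$. Using the chosen bases, write the general element
of $\Hom_A(J\wt Q,N)$ as a matrix $T(z,\xi)$ with indeterminate coordinates
$\xi$. Its entries are integer polynomials in $z$ and $\xi$, and $T(z_i,\xi)$
is the general element of $\Hom_{A_i}(J\wt Q_i,N_i)$. The latter space
contains a surjection. So some minor of $T(z_i,\xi)$ of size $\dim N$ is a
nonzero polynomial in $\xi$. By (iii), the same minor of $T(z,\xi)$ is
nonzero. As $K$ is infinite, there is a surjection $J\wt Q\to N$.

Thus $(Q,N)$ is admissible and $q(Q,N)<0$. This contradicts inequality
(\ref{lin}) and Lemma 7 (1). \eop

\sect{5. Applications of the top-socle criterion}

Let ${\cal S}_d$ be the set of algebras in ${\cal A}_d$ that satisfy (a) or
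(b).

\hd{Theorem 4.} {\it Every $A\in{\cal S}_d$ has rank at most $f(d)$, and the
closure of ${\cal S}_d$ contains no tame algebra. An algebra
$A\in{\cal A}_d$ belongs to ${\cal S}_d$ in each of the following cases.

(1) $A$ is strictly wild.

(2) $A$ is controlled wild by a semisimple module.

(3) $\dim\md(A,n)>n^2$ for some $n$.}

\hd{Proof.} The first sentence follows from Theorem 3 and the first assertion
of Theorem 2, which holds over any $k$.

Case (1) is part of case (2). In case (2), apply $\Phi$ to the one-dimensional
$\fr$-modules and discard the finitely many images that are simple. We obtain
a two-parameter family of indecomposables $M$ with $\soc M\subseteq JM$. Each
endomorphism of $M$ is the sum of a scalar and a map through a semisimple
module. Such a map kills $JM$ and has image in $\soc M$, so it induces zero on
the socle and on the top. Hence $\varepsilon(M)=1<2$.

In case (3), for some $s$ the union of the $s$-dimensional orbits has dimension
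greater than $n^2$. It gives a family with more than $n^2-s$ parameters, and
its members satisfy $\varepsilon(M)\le[M,M]=n^2-s$. \eop

That (3) forces wildness is due to de la Pe\~na [14]; what is added here is a
bound on the rank that does not depend on $n$. Case (2) goes beyond strict
wildness. For example, it includes the local algebra $C$ of Section 2.

\hd{Proposition.} {\it Let ${\cal X}$ be any subset of ${\cal A}_d$ whose wild
members are strictly wild, or more generally lie in ${\cal S}_d$. Then the tame
members form an open subset of ${\cal X}$.}

\hd{Proof.} By Theorem 4 they are exactly the points of ${\cal X}$ outside the
closure of ${\cal S}_d$. \eop

{\bf Remark 2.} Every wild algebra is controlled by some module, by the
Corollary in Section 2. Theorem 4 (2) requires a semisimple one, and we have
not been able to remove this restriction. Also, $f$ comes from a compactness
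argument, so it gives no information about the explicit bounds conjectured in
[10; \S4].

\sect{REFERENCES}

{\small
\begin{list}{}{\setlength{\itemsep}{0pt}\setlength{\leftmargin}{2.4em}
\setlength{\labelwidth}{2em}}

\item[{[1]}] M. Auslander, I. Reiten and S. O. Smal\o, Representation theory
of Artin algebras, Cambridge University Press, 1995.

\item[{[2]}] K. Bongartz and B. Huisgen-Zimmermann, Varieties of uniserial
representations IV. Kinship to geometric quotients, Trans. Amer. Math. Soc.
353 (2001), 2091--2113.

\item[{[3]}] L. Chen, Z. Chen, Y. Wen and W. Xia, Auslander--Reiten
translation and the representation dimension of tame algebras,
arXiv:2611.41684.

\item[{[4]}] W. Crawley-Boevey, On tame algebras and bocses, Proc. London
Math. Soc. 56 (1988), 451--483.

\item[{[5]}] W. Crawley-Boevey, Tameness of biserial algebras, Arch. Math. 65
(1995), 399--407.

\item[{[6]}] Yu. A. Drozd, Tame and wild matrix problems, Lecture Notes in
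Math. 832, Springer, 1980, 242--258.

\item[{[7]}] P. Gabriel, Finite representation type is open, Lecture Notes in
Math. 488, Springer, 1975, 132--155.

\item[{[8]}] C. Geiss, On degenerations of tame and wild algebras, Arch. Math.
64 (1995), 11--16.

\item[{[9]}] Y. Han, Controlled wild algebras, Proc. London Math. Soc. 83
(2001), 279--298.

\item[{[10]}] Y. Han, Is tame open?, arXiv:math/0403087.

\item[{[11]}] C. U. Jensen and H. Lenzing, Model theoretic algebra, Gordon and
Breach, 1989.

\item[{[12]}] S. Kasjan, On the problem of axiomatization of tame
representation type, Fund. Math. 171 (2002), 53--67.

\item[{[13]}] S. Kasjan, Tame strongly simply connected algebras form an open
scheme, J. Pure Appl. Algebra 208 (2007), 435--443.

\item[{[14]}] J. A. de la Pe\~na, On the dimension of the module-varieties of
tame and wild algebras, Comm. Algebra 19 (1991), 1795--1807.

\end{list}}

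\end{document}
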